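\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{An elementary proof of the heat kernel asymptotics on sub-Riemannian manifolds with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barilari, Boscain and Neel determined the small-time behavior of the sub-Riemannian heat kernel between two points joined by a non-degenerate $r$-dimensional family of strongly normal minimizers. Their proof rests on theorems of L\'eandre and Ben Arous, and through them on Malliavin calculus. We give a short proof of the whole statement, with the error term and the formula for the constant, that uses neither theorem and no probability. The main step is an energy inequality, applied twice in coordinates that move with the geodesic.
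\end{abstract}

\maketitle

\section{Introduction}

In the three-dimensional Heisenberg group, the heat kernel from the origin to a point off the vertical axis is of order $t^{-3/2}e^{-d^2/4t}$ for small $t$. A point of the axis other than the origin is reached by a circle of minimizers, and there the power becomes $t^{-2}$. In the isotropic five-dimensional group the circle is replaced by a three-sphere, and $t^{-5/2}$ becomes $t^{-4}$.

The main theorem of Barilari, Boscain and Neel \cite{BBN} explains these examples. On a complete sub-Riemannian manifold of dimension $n$, if the minimizers from $x$ to $y$ are strongly normal and form a non-degenerate family of dimension $r$, then
\[
p_t(x,y)=t^{-(n+r)/2}\,e^{-d^2(x,y)/4t}\,\big(C+O(t)\big),
\]
where $C>0$ is an explicit integral over the midpoints of the minimizers. The purpose of this paper is to give a simpler proof of that result, which is stated in full as Theorem \ref{t:main}.

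The proof in \cite{BBN} follows Molchanov \cite{Mol} and takes from \cite{BBN12} a representation of $p_t(x,y)$ as a Laplace integral near the midpoints. Most of the difficulty lies behind this representation. It needs L\'eandre's logarithmic estimate \cite{Lea} to discard the other points, and Ben Arous' expansion \cite{BA} to evaluate the integrand. Both are proved by Malliavin calculus, for vector fields on $\R^n$ that are bounded with all their derivatives. A further localization argument is needed to carry them to manifolds; see Bailleul, Mesnager and Norris \cite{BMN}, and Neel and Sacchelli \cite{NS}, who also obtain the expansion above to all orders. A different proof, on $\R^n$ and on compact manifolds, is due to Inahama and Taniguchi \cite{IT} and combines Malliavin calculus with rough paths. For the compact Riemannian case see also \cite{Lud}.

We keep Molchanov's integral over the midpoints, in terms of which $C$ is expressed, and we dispense with all three of these inputs. Besides basic properties of geodesics and of the heat semigroup, we quote only H\"ormander's subelliptic estimate and the finite speed of propagation of waves.

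\subsection{Structure of the paper}
Section \ref{s:bd} fixes the notation, lists the quoted facts and draws two quick consequences. In Section \ref{s:heat} we state Theorem \ref{t:main} and deduce it from Proposition \ref{p:mid}, the special case of Ben Arous' expansion that is needed. This proposition is proved in Section \ref{s:mid}. A reader who accepts that expansion, as is done in \cite{BBN}, can stop after Section \ref{s:heat}.

\subsection{Description of the method}
Finite propagation speed bounds $p_t$ and its derivatives by the exact Gaussian times some power of $t$. This is the argument of Cheeger, Gromov and Taylor \cite{CGT}; see also \cite{Mel,Sik}. It replaces L\'eandre's estimate and the localization.

To find the right power of $t$, we multiply $p_{\eps^2s}(x,\cdot)$ by a Gaussian weight centered further along the geodesic, and we use coordinates that move toward the center. The heat equation becomes
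\[
\partial_sv=-\eps^2\sum_jY_j(s)^*Y_j(s)\,v,
\]
with first order operators $Y_j(s)$ that do not depend on $\eps$. This equation is degenerate at each instant, but strong normality says that its average over any time interval is elliptic. An energy inequality then shows that each derivative of $v$ costs only a factor $\eps^{-1}$, and this is enough to compute $v$ by Fourier inversion.

An exponential weight followed by Fourier inversion is also the plan of Ben Arous \cite{BA}, who builds on Bismut \cite{Bis}. Our averaged symbol plays the role of Bismut's deterministic Malliavin matrix. The new ingredient is Lemma \ref{l:reg}, which takes the place of the analysis on Wiener space. It is in the spirit of the energy methods for Fokker--Planck equations of H\'erau \cite{Her} and Villani \cite{Vil}; for linear drifts, compare the Gramian energy identity in \cite[Section 3.4]{TZ}.

\section{Basic definitions}\label{s:bd}

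Let $M$ be a connected $n$-dimensional manifold with a smooth bracket-generating distribution and a smooth metric on it. We assume that the associated distance $d$ is complete, so that closed balls are compact and any two points are joined by a minimizer. Minimizers are parametrized with constant speed, on $[0,1]$ unless otherwise stated. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{e:hinge}
\frac{d^2(x,w)}{s}+\frac{d^2(w,q)}{1-s}\geq d^2(x,q),\qquad 0<s<1,
\end{equation}
with equality if and only if $w=\g(s)$ for a minimizer $\g$ from $x$ to $q$.

Let $(X_j)$ be a local orthonormal frame and $H=\frac12\sum_j\la\lambda,X_j\ra^2$ the Hamiltonian on $T^*M$. Along a curve with $\dot\g=\sum_ju_jX_j(\g)$, consider the linear equation for covectors which reads, in coordinates $w$,
\begin{equation}\label{e:adj}
\dot\lambda=-\sum_ju_j\,\partial_w\la\lambda,X_j\ra.
\end{equation}
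A solution is a \emph{normal lift} if $\la\lambda,X_j\ra=u_j$ for all $j$, and an \emph{abnormal lift} if $\lambda\neq0$ and $\la\lambda,X_j\ra=0$ for all $j$. Every minimizer has a lift of one of these kinds. Normal lifts are the integral curves of $\vec H$, and two distinct normal lifts of a curve differ by an abnormal one. A minimizer is \emph{strongly normal} if it has no abnormal lift on any nontrivial subinterval.

Let $E_x:T_x^*M\to M$ be the time-one flow of $\vec H$ followed by the projection to $M$. The \emph{exponential map} is $\exp_x(\bar p,t)=E_x(t\bar p)$, for $t>0$ and $\bar p\in\Lambda_x=T_x^*M\cap\{H=1/2\}$. The point $E_x(\lambda)$ is \emph{conjugate} to $x$ along $s\mapsto E_x(s\lambda)$ if $D_\lambda E_x$ is singular. Let $\Sigma\subset M\times M$ be the set of pairs of distinct points joined by a unique minimizer, which has no abnormal lift and along which they are not conjugate. Write $f_x=\frac12d^2(x,\cdot)$. We use two standard facts; see \cite[Chapters 8 and 11]{ABB} and \cite[Section 2]{BR}.
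\begin{itemize}
\item[(G1)] The set $\Sigma$ is open and symmetric, and $d^2$ is smooth on it. For $(x,z)\in\Sigma$, the normal lift of the minimizer from $x$ to $z$ starts at $\log_xz:=-D_xf_z$ and ends at $D_zf_x$.
\item[(G2)] Along a strongly normal minimizer $\g$, the points $\g(s)$ and $\g(s')$ are not conjugate if $0<|s-s'|<1$.
\end{itemize}
On $\{z:(x,z)\in\Sigma\}$ we thus have $|\nabla f_x|^2=2f_x$, where $\nabla$ is the horizontal gradient. Moreover $\log_x$ is a diffeomorphism from this set onto an open subset of $T_x^*M$, with inverse $E_x$.

\begin{lemma}\label{l:sigma}
Let $x\neq y$, assume that all minimizers from $x$ to $y$ are strongly normal, and let $\g$ be one of them. Then $(\g(s),\g(s'))\in\Sigma$ whenever $0<|s-s'|<1$.
\end{lemma}

\begin{proof}
By (G2), only uniqueness has to be checked. Replace the part of $\g$ between $s$ and $s'$ by any minimizer with the same endpoints. The result is a minimizer from $x$ to $y$, so it has a normal lift. It agrees with $\g$ on a nontrivial interval, where the two normal lifts coincide by strong normality. Being integral curves of $\vec H$, they coincide everywhere.
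\end{proof}

\subsection{The sub-Laplacian}
Fix a smooth volume $\mu$. The sub-Laplacian is $\Delta=\operatorname{div}_\mu\nabla$, that is, $\Delta=-\sum_jX_j^*X_j$ locally, with adjoints taken in $L^2(\mu)$. It is essentially self-adjoint on $C_c^\infty(M)$. The kernel $p_t$ of $e^{t\Delta}$ is smooth, symmetric and nonnegative, and $p_t(x,\cdot)\mu\to\delta_x$ as $t\to0$; see \cite{Str}. We write $\|\cdot\|$ for $L^2$ norms and use two more classical facts.
\begin{itemize}
\item[(A1)] For every compact $K\subset M$ and differential operator $P$ there are $m$ and $C$ such that $\sup_K|P\phi|\leq C\|(1-\Delta)^m\phi\|$ for all $\phi$ in the domain of $\Delta^m$. This is the subelliptic estimate \cite{Hor}, iterated and combined with the Sobolev embedding.
\item[(A2)] The kernel of $\cos(s\sqrt{-\Delta})$ is supported in $\{d\leq|s|\}$; see \cite{Mel,CM}.
\end{itemize}

\begin{lemma}\label{l:gauss}
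Given $x\in M$, a compact set $K$, a differential operator $P$ and $R\geq0$, there are $C$ and $N$ such that, for $0<t\leq1$ and $w\in K$,
\[
|P_wp_t(x,w)|\leq Ct^{-N}e^{-d^2(x,w)/4t},\qquad
\|p_t(x,\cdot)\|_{L^2(\{d(x,\cdot)\geq R\})}\leq Ct^{-N}e^{-R^2/4t}.
\]
\end{lemma}

\begin{proof}
We have $e^{t\Delta}=\int_\R g(s)\cos(s\sqrt{-\Delta})\,ds$ with $g(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$. Fix a smooth $\theta$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Let $W$ be the operator given by the same integral with $g_R(s)=\theta((s^2-R^2)/t)\,g(s)$ in place of $g$. Since $s^2\geq R^2-2t$ on the support of $g_R$, integration by parts gives
\[
\|(1-\Delta)^mW\|_{L^2\to L^2}\leq\|(1-\partial_s^2)^mg_R\|_{L^1(\R)}\leq C_mt^{-N_m}e^{-R^2/4t}
\]
for every $m$, uniformly for bounded $R$. Apply (A1) in the first variable and then in the second. It shows that $W$ has a smooth kernel, and that $\|W(x,\cdot)\|$ and $\sup_K|PW(x,\cdot)|$ obey bounds of the same form. As $g-g_R$ is supported in $\{s^2\leq R^2-t\}$, (A2) shows that this kernel equals $p_t$ on the open set $\{d^2>R^2-t\}$. This proves the second bound, and the choice $R=d(x,w)$ proves the first.
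\end{proof}

\section{Small-time asymptotics at the cut locus}\label{s:heat}

From now on $x\neq y$, and all minimizers from $x$ to $y$ are strongly normal. Put $\ell=d(x,y)$ and $h=f_x+f_y$, and let $\Gamma$ be the set of midpoints of these minimizers. By \eqref{e:hinge}, $h\geq\ell^2/4$ with equality exactly on $\Gamma$, so $\Gamma$ is compact. By Lemma \ref{l:sigma}, $h$ is smooth near $\Gamma$. The following statement, proved in Section \ref{s:mid}, defines the Ben Arous coefficient $c_0$ where we need it.

\begin{proposition}\label{p:mid}
There is a smooth positive function $c_0(x,\cdot)$ on a neighborhood of $\Gamma$ such that, uniformly for $z$ in this neighborhood,
\[
p_t(x,z)=t^{-n/2}e^{-d^2(x,z)/4t}\big(c_0(x,z)+O(t)\big)\qquad\text{as }t\to0.
\]
\end{proposition}

Exchanging $x$ and $y$ gives the same expansion for $p_t(z,y)$, with coefficient $c_0(z,y)=c_0(y,z)$.

Suppose that $\Gamma$ is an $r$-dimensional submanifold and that the Hessian of $h$ is non-degenerate on its normal bundle. Take \emph{adapted} coordinates $(u,u')\in\R^r\times\R^{n-r}$, in which $\Gamma=\{u'=0\}$, and write $\mu=F\,du\,du'$. Following \cite{BBN}, define a measure on $\Gamma$ by
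\begin{equation}\label{e:nu}
\nu=\frac{F(u,0)}{\sqrt{\det\partial^2_{u'}h(u,0)}}\,du.
\end{equation}
Its independence of the coordinates will come out of the proof.

\begin{theorem}[Barilari--Boscain--Neel]\label{t:main}
Let $M$ be a complete sub-Riemannian manifold of dimension $n$ with a smooth volume $\mu$. Let $x\neq y$ be joined only by strongly normal minimizers, let $\ell=d(x,y)$, and set $\mathcal O=\{\bar p\in\Lambda_x:\exp_x(\bar p,\ell)=y\}$. Suppose that
\begin{itemize}
\item[(i)] $\mathcal O$ is an $r$-dimensional submanifold of $\Lambda_x$;
\item[(ii)] $\dim\ker D_{(\bar p,\ell)}\exp_x=r$ for all $\bar p\in\mathcal O$.
\end{itemize}
Then $\Gamma$ is a submanifold, $\exp_x(\cdot,\ell/2):\mathcal O\to\Gamma$ is a diffeomorphism, and the Hessian of $h$ is non-degenerate on the normal bundle of $\Gamma$. Moreover, as $t\to0$,
\[
p_t(x,y)=\frac{C+O(t)}{t^{(n+r)/2}}\,e^{-\ell^2/4t},\qquad
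C=2^{(3n-r)/2}\pi^{(n-r)/2}\int_\Gamma c_0(x,z)\,c_0(z,y)\,\nu(dz)>0.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the midpoints.} The covectors in $\mathcal O$ generate exactly the unit speed minimizers from $x$ to $y$. Hence $\log_x\Gamma=\frac\ell2\mathcal O$ by Lemma \ref{l:sigma}. Since $\log_x$ is a diffeomorphism near $\Gamma$ with inverse $E_x$, the first two claims follow from (i).

For $z$ near $\Gamma$, (G1) gives
\[
E_x(2\log_xz)=E_z(D_zf_x),\qquad y=E_z(-D_zf_y).
\]
Differentiate both identities in coordinates at a point $z\in\Gamma$, and subtract. Since $D_zf_x=-D_zf_y$ there, the derivatives of $E$ with respect to the base point cancel, and we get
\[
2\,D_{2\log_xz}E_x\circ D_z\log_x=D_{\log_zy}E_z\circ D_z^2h
\]
(compare \cite[Theorem 24]{BBN12}). The maps $D_z\log_x$ and $D_{\log_zy}E_z$ are invertible, because $(x,z)$ and $(z,y)$ lie in $\Sigma$. As $(\bar p,t)\mapsto t\bar p$ is a local diffeomorphism, (ii) gives $\dim\ker D_z^2h=r$. This kernel contains $T_z\Gamma$, so it equals $T_z\Gamma$. This is the third claim.

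\emph{Step 2: Laplace's method.} We show that for $\phi\in C_c^\infty(M)$,
\begin{equation}\label{e:laplace}
\int_M\phi\,e^{-h/t}d\mu=(2\pi t)^{(n-r)/2}e^{-\ell^2/4t}\Big(\int_\Gamma\phi\,d\nu+O(t)\Big).
\end{equation}
This is clear if $\phi$ vanishes near $\Gamma$. By a partition of unity, we may then assume that $\phi$ is supported in a small adapted chart. There Taylor's formula gives $h=\ell^2/4+\frac12G(u,u')u'\cdot u'$, with $G$ smooth and uniformly positive definite, and $G(u,0)=\partial^2_{u'}h(u,0)$. After rescaling $u'$ by $\eps=\sqrt t$, the left side of \eqref{e:laplace} is $\eps^{n-r}e^{-\ell^2/4t}$ times
\[
\iint(\phi F)(u,\eps u')\,e^{-\frac12G(u,\eps u')u'\cdot u'}\,du'\,du.
\]
This is a smooth function of $\eps\in\R$ by dominated convergence, and it is even. So it differs by $O(\eps^2)$ from its value at $0$, which is $(2\pi)^{(n-r)/2}\int\phi\,d\nu$. The left side of \eqref{e:laplace} involves no chart, so the measures \eqref{e:nu} agree on overlaps, and \eqref{e:laplace} is proved.

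\emph{Step 3: the semigroup property.} We have $p_t(x,y)=\int_Mp_{t/2}(x,z)p_{t/2}(z,y)\,\mu(dz)$. Choose a cutoff $0\leq\phi\leq1$ equal to $1$ near $\Gamma$ and supported where Proposition \ref{p:mid} applies to both factors. The part of the integral with weight $1-\phi$ is controlled by Lemma \ref{l:gauss}. Outside the ball $\{d(x,\cdot)\leq\ell\}$ it is $O(t^{-N}e^{-\ell^2/2t})$, by Cauchy--Schwarz with $R=\ell$ for $x$ and $R=0$ for $y$. Inside this compact ball the integrand is $O(t^{-N}e^{-h/t})$, and $h\geq\ell^2/4+\delta$ on the support of $1-\phi$ for some $\delta\in(0,\ell^2/4)$. Therefore
\[
p_t(x,y)=\Big(\frac2t\Big)^n\int_M\phi\,e^{-h/t}\big(c_0(x,\cdot)\,c_0(\cdot,y)+O(t)\big)\,d\mu+O\big(t^{-N}e^{-\ell^2/4t-\delta/t}\big).
\]
Applying \eqref{e:laplace} to $\phi\,c_0(x,\cdot)c_0(\cdot,y)$ and to $\phi$ gives the expansion and the value of $C$. Finally $C>0$, since $c_0>0$ and $\nu$ has a positive density on the nonempty manifold $\Gamma$.
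\end{proof}

\section{The expansion near the midpoints}\label{s:mid}

Since $\Gamma$ is compact, it suffices to prove Proposition \ref{p:mid} near the midpoint $z_0$ of one minimizer from $x$ to $y$. Let $q_0$ be the point three quarters of the way along it, and put $b=2/3$. For $q$ near $q_0$, let $\g(s)=E_x(s\log_xq)$ be the unique minimizer from $x$ to $q$. By Lemma \ref{l:sigma}, $q\mapsto\g(b)$ is a local diffeomorphism sending $q_0$ to $z_0$. So we need the expansion at $z=\g(b)$, uniformly in $q$.

All objects below depend smoothly on $q$. All estimates are uniform for $q$ in a compact neighborhood of $q_0$, which will be shrunk finitely many times.

\subsection{Moving coordinates}
Fix an orthonormal frame $(X_j)$ on a neighborhood of the minimizing arc from $x$ to $q_0$. Let $B$ be a small coordinate ball centered at $x=0$, with coordinates $\xi$ chosen so that $\mu=d\xi$. For $0\leq s\leq b$ set
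\[
S(s,w)=\frac14\Big(d^2(x,q)-\frac{d^2(w,q)}{1-s}\Big),\qquad
\Phi_s(\xi)=E_q\big((1-s)\log_q\xi\big).
\]
Thus $s\mapsto\Phi_s(\xi)$ follows the minimizer from $\xi$ to $q$, and $\Phi_s(0)=\g(s)$. By Lemma \ref{l:sigma} and the compactness of $[0,b]$, we can take $B$ so small that every $\Phi_s$ is a diffeomorphism from a neighborhood of $\overline B$ onto its image, on which the frame is defined and $(w,q)\in\Sigma$. By (G1),
\[
\partial_sS+|\nabla S|^2=0,\qquad\partial_s\Phi_s=2\nabla S\circ\Phi_s,\qquad\Phi_0=\mathrm{id}.
\]
For $0<\eps\leq1$, the first identity turns the heat equation into the following equation for the function $V=e^{S/\eps^2}p_{\eps^2s}(x,\cdot)$:
\begin{equation}\label{e:V}
\partial_sV+2\nabla S\cdot\nabla V+(\Delta S)V=\eps^2\Delta V.
\end{equation}
Define $J_s>0$ by $\Phi_s^*\mu=J_s^2\mu$, so that $U_s\phi=J_s\cdot(\phi\circ\Phi_s)$ is unitary from $L^2(\Phi_s(B))$ to $L^2(B)$. Liouville's formula gives $\partial_sJ_s=J_s\cdot(\Delta S\circ\Phi_s)$. Hence $U_s$ maps the left side of \eqref{e:V} to $\partial_s(U_sV)$, and
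\[
(\partial_s+\eps^2L_s)\,U_sV=0,\qquad L_s=\sum_jY_j(s)^*Y_j(s),\qquad Y_j(s)=U_sX_jU_s^{-1}.
\]
The operator $Y_j(s)$ is the vector field $\Phi_s^*X_j$ plus a smooth function.

By Lemma \ref{l:gauss}, on $B$ we have
\begin{equation}\label{e:crude}
|\partial_\xi^\alpha U_sV|\leq C_\alpha(\eps^2s)^{-N_\alpha}e^{-I/(\eps^2s)},\qquad
I(s,\xi)=\tfrac14d^2(x,\Phi_s(\xi))-sS(s,\Phi_s(\xi)).
\end{equation}
The function $I$ is continuous on $[0,b]\times\overline B$, nonnegative, and zero exactly when $\xi=0$. For $s>0$ this follows from \eqref{e:hinge} and the uniqueness of $\g$, and for $s=0$ it is obvious. So $U_sV=O(\eps^\infty)$ outside any fixed neighborhood of $0$. By this notation we mean that every $\xi$-derivative is $O(\eps^m)$ for every $m$, uniformly for $0<s\leq b$.

Fix a nonnegative $\chi\in C_c^\infty(B)$ equal to $1$ near $0$, and put $v=\chi\,U_sV$. Since $S(0,x)=0$ and $U_0$ is the identity,
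\begin{equation}\label{e:v}
\partial_sv+\eps^2L_sv=O(\eps^\infty),\qquad v\geq0,\qquad v(s)\,d\xi\to\delta_0\ \text{ as }s\to0.
\end{equation}
Let $\kappa_s(\xi,\eta)=\sum_j\la\eta,\Phi_s^*X_j(\xi)\ra^2$ be the principal symbol of $L_s$.

\begin{lemma}\label{l:ell}
For $q=q_0$ and $0\leq s_1<s_2\leq b$, the quadratic form $\int_{s_1}^{s_2}\kappa_s(0,\cdot)\,ds$ is positive definite.
\end{lemma}

\begin{proof}
Suppose that it vanishes at $\eta\neq0$. Then the covector $\lambda(s)=\eta\circ(D_0\Phi_s)^{-1}$ at $\g(s)$ annihilates every $X_j$ for $s_1\leq s\leq s_2$. It is transported by the flow of $2\nabla S=\sum_ju_jX_j$, where $u_j=2X_jS$, so $\dot\lambda=-\partial_w\sum_ju_j\la\lambda,X_j\ra$. The terms containing $\partial_wu_j$ vanish, and \eqref{e:adj} remains. Thus $\lambda$ is an abnormal lift on $[s_1,s_2]$, contradicting strong normality.
\end{proof}

\subsection{The energy estimate}

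\begin{lemma}\label{l:reg}
There is $N$ such that, for every $k\geq0$, we have $\|v(b)\|_{H^k}=O(\eps^{-N-k})$ uniformly for $q$ in a neighborhood of $q_0$, which may depend on $k$.
\end{lemma}

\begin{proof}
Let $P$ be a real differential operator of order at most $k$, independent of $s$. Since $Y_j+Y_j^*$ is a function, we can write $[P,L_s]=\sum_jY_j(s)^*P_j+P_0$ with $P_j$ and $P_0$ of order at most $k$. Apply $P$ to \eqref{e:v}, take the scalar product with $Pv$, and use $2|\la P_jv,Y_jPv\ra|\leq\|P_jv\|^2+\|Y_jPv\|^2$. This gives
\begin{equation}\label{e:energy}
\frac{d}{ds}\|Pv\|^2+\eps^2\sum_j\|Y_j(s)Pv\|^2\leq C\eps^2\big(1+\|v\|_{H^k}^2\big),
\end{equation}
with $C$ uniform when the coefficients of $P$ are bounded in $C^\infty(\overline B)$.

Put $m_k(a)=1+\sup_{a\leq s\leq b}\|v(s)\|_{H^k}$. Fix $0<a\leq b/2$, and let $2a\leq s\leq b$ and $|\alpha|\leq k$. We use \eqref{e:energy} twice. With $P=\partial^\alpha$, integration over $[s-a,s]$ gives
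\[
\int_{s-a}^s\sum_j\|Y_j(\sigma)\partial^\alpha v(\sigma)\|^2\,d\sigma\leq C\eps^{-2}m_k(a)^2.
\]
With $P=Y_j(\sigma)\partial^\alpha$ for a frozen $\sigma\in[s-a,s]$, integration over $[\sigma,s]$ gives
\[
\|Y_j(\sigma)\partial^\alpha v(s)\|^2\leq\|Y_j(\sigma)\partial^\alpha v(\sigma)\|^2+C\eps^2m_{k+1}(a)^2.
\]
Together they show that the single function $\phi=\partial^\alpha v(s)$ satisfies
\[
\int_{s-a}^s\sum_j\|Y_j(\sigma)\phi\|^2\,d\sigma\leq C\eps^{-2}m_k(a)^2+C\eps^2m_{k+1}(a)^2.
\]
By Lemma \ref{l:ell} and compactness in $s$, we have the pointwise bound
\[
|D\phi|^2\leq C\int_{s-a}^s\sum_j|Y_j(\sigma)\phi|^2\,d\sigma+C\phi^2
\]
for $\xi$ and $q$ in neighborhoods of $0$ and $q_0$ that depend only on $a$. For the other values of $\xi$ we know that $v=O(\eps^\infty)$. Summing over $\alpha$ and taking the supremum over $s$, we obtain
\begin{equation}\label{e:rec}
m_{k+1}(2a)\leq C\eps^{-1}m_k(a)+C\eps\,m_{k+1}(a),\qquad C=C(k,a).
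\end{equation}

By \eqref{e:crude}, $m_k(a)=O(\eps^{-n_k})$ for a positive integer $n_k$ that does not depend on $a$. Iterating \eqref{e:rec} $i=n_{k+1}$ times gives, for any $0<a\leq b$,
\[
m_{k+1}(a)\leq C\eps^{-1}m_k(2^{-i}a)+C\eps^{i}m_{k+1}(2^{-i}a)\leq C\eps^{-1}m_k(2^{-i}a)+C.
\]
By induction on $k$, we get $m_k(a)=O(\eps^{-n_0-k})$ for all $k$ and $a$. Each such bound uses \eqref{e:rec} finitely many times, so it holds for $q$ in a neighborhood of $q_0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:mid}}
We compute $\hat v(\zeta)=\int v(b,\xi)e^{-i\zeta\cdot\xi}d\xi$ by testing \eqref{e:v} against an approximate solution of the adjoint equation. First, since $v\geq0$,
\[
\frac d{ds}\int v=-\eps^2\int v\,L_s1+O(\eps^\infty)\leq C\int v+C.
\]
As $\int v\to1$ when $s\to0$, it follows that $\|v(s)\|_{L^1}\leq C$.

For $\eta\in\R^n$ we have
\[
e^{i\eta\cdot\xi/\eps}\,\eps^2L_s\,e^{-i\eta\cdot\xi/\eps}=\kappa_s(\xi,\eta)+\eps T_s+\eps^2L_s,
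\]
where $T_s$ is a first order operator with coefficients linear in $\eta$. Let $\psi_0=\exp(-\int_s^b\kappa_\sigma\,d\sigma)\leq1$. Define $\psi_1$ and $\psi_2$, both zero at $s=b$, by the ordinary differential equations
\[
(\partial_s-\kappa_s)\psi_1=T_s\psi_0,\qquad(\partial_s-\kappa_s)\psi_2=T_s\psi_1+L_s\psi_0.
\]
Since $(\partial_s-\kappa_s)\psi_j=\psi_0\,\partial_s(\psi_j/\psi_0)$, the ratios $\psi_1/\psi_0$ and $\psi_2/\psi_0$ are polynomials in $\eta$ with coefficients smooth on $[0,b]\times\overline B$, and the first is odd in $\eta$. Put $\psi=e^{-i\eta\cdot\xi/\eps}(\psi_0+\eps\psi_1+\eps^2\psi_2)$. For a fixed $m$ we then have $|\psi|\leq C(1+|\eta|)^m$ and
\[
|(\partial_s-\eps^2L_s)\psi|=\eps^3\,|T_s\psi_2+L_s\psi_1+\eps L_s\psi_2|\leq C\eps^3(1+|\eta|)^m.
\]
By \eqref{e:v} and the $L^1$ bound, $\frac d{ds}\int v\psi\,d\xi=O(\eps^3(1+|\eta|)^m)$. Integrating over $(0,b]$, we find
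\begin{equation}\label{e:hat}
\hat v(\eta/\eps)=e^{-Q(\eta)}\big(1+\eps\pi_1(\eta)+\eps^2\pi_2(\eta)\big)+O\big(\eps^3(1+|\eta|)^m\big),
\qquad Q=\int_0^b\kappa_s(0,\cdot)\,ds.
\end{equation}
Here $\pi_1,\pi_2$ are polynomials, $\pi_1$ is odd, and $Q$ is positive definite for $q$ near $q_0$ by Lemma \ref{l:ell}.

Fourier inversion reads $\eps^nv(b,0)=(2\pi)^{-n}\int\hat v(\eta/\eps)\,d\eta$. Split the integral at $|\eta|=\rho:=\eps^{-1/(n+m)}$. On $|\eta|\leq\rho$ we use \eqref{e:hat}. The odd term integrates to zero and the remainder contributes $O(\eps^3\rho^{n+m})=O(\eps^2)$, so this part of the integral is $\int_{\R^n}e^{-Q}d\eta+O(\eps^2)$. On $|\eta|>\rho$, since $v(b)$ is supported in $B$, Lemma \ref{l:reg} gives
\[
|\hat v(\eta/\eps)|\leq C(\eps/|\eta|)^k\|v(b)\|_{H^k}\leq C\eps^{-N}|\eta|^{-k}.
\]
This part is $O(\eps^{-N}\rho^{n-k})=O(\eps^2)$ for one sufficiently large $k$. Hence
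\[
\eps^nv(b,0)=(4\pi)^{-n/2}(\det Q)^{-1/2}+O(\eps^2).
\]
Finally let $t=\eps^2b$ and $z=\g(b)$. Since $I(b,0)=0$, we have $v(b,0)=J_b(0)\,e^{d^2(x,z)/4t}p_t(x,z)$. The required expansion follows, with
\[
c_0(x,z)=\Big(\frac b{4\pi}\Big)^{n/2}\frac1{J_b(0)\sqrt{\det Q}}.
\]
This is a smooth positive function of $q$, hence of $z$. \qed

\begin{remark}
In Euclidean space $J_b=(1-b)^{n/2}$ and $Q(\eta)=\frac b{1-b}|\eta|^2$, and the formula gives $c_0=(4\pi)^{-n/2}$, as it should.
\end{remark}

\begin{remark}
Ben Arous' theorem is more general than Proposition \ref{p:mid}. It gives all orders, allows a drift, and allows the minimizer to have abnormal subsegments. The iteration of \eqref{e:rec} uses ellipticity on short time intervals, which is exactly what the strong normality assumed in Theorem \ref{t:main} provides.
\end{remark}

\end{document}
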